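\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\CJ}{\mathcal{J}}
\newcommand{\Cont}{\mathit{Cont}}
\newcommand{\Ham}{\mathit{Ham}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[A Short Proof of a No Go Theorem]
{A Short Proof of the No Go Theorem for Geometric Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ginzburg and Montgomery showed that continuous Hamiltonian symmetries of a
K\"ahler manifold prevent its bundle of quantizations from carrying a
natural projectively flat connection. We give a short self-contained proof
of their theorem, including the underlying result on ideals of finite
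codimension in the Poisson algebra. Such an ideal must contain a polynomial
in a Darboux coordinate. Differentiating the polynomial until it becomes
linear, one finds that the ideal contains every divergence, that is, every
function with zero mean.
\end{abstract}

\maketitle

\section{Introduction}

To quantize a compact symplectic manifold $M$ by the K\"ahler method, one
chooses a compatible complex structure $J$ and takes the holomorphic
sections of a power of the prequantum line bundle. As $J$ varies, these
spaces form a vector bundle $E$. The outcome could be called independent of
$J$ if $E$ had a projectively flat connection respected by all Hamiltonian
flows. Ginzburg and Montgomery \cite{GM} proved that there is no such
connection near a complex structure whose Hamiltonian symmetries act
non-trivially on the quantization. The round sphere is the basic example.

Their argument has two parts. First, a computation with parallel transport
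around commutators of flows turns the connection into a finite-dimensional
projective representation of the Poisson algebra $C^\infty(M)$. Second, all
such representations are trivial, because every Lie ideal of finite
codimension contains the functions with zero mean. This no go theorem is
the substantial part, and in \cite{GM} it is quoted from the literature.
The earlier proofs known to us use symplectic Laplacians, the structure
theory of ideals in Poisson algebras, or the description of maximal ideals
by points of $M$. (See Section \ref{sec:no-go} for references.)

The purpose of this note is to prove both parts from scratch. The no go
theorem comes down to the following observation. If $x$ is a Darboux
coordinate, then its powers are linearly dependent modulo any ideal of
finite codimension, so the ideal contains a non-constant polynomial in $x$.
The bracket with the conjugate coordinate $y$ differentiates this
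polynomial. Hence the ideal contains a function which, in the chart, is
linear in $x$, and the bracket with that function is a multiple of
$\p/\p y$. Thus all partial derivatives of functions supported in the chart
lie in the ideal. Every function with zero mean is a sum of such
derivatives.

As for the first part, one line of algebra with Lie derivatives takes the
place of the computation with parallel transport. Apart from the
definitions, the whole proof needs only Darboux's theorem and the fact that
a top-degree form with zero integral is exact.

\section{Natural Connections on the Bundle of Quantizations}
\label{sec:quant}

We work in the setting of \cite{GM}. Let $(M,\omega,J_0)$ be a compact
connected K\"ahler manifold with $[\omega]$ integral, and let $L$ be a
prequantum line bundle, i.e., a Hermitian line bundle with a connection of
curvature $\omega$. Each complex structure $J$ compatible with $\omega$
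makes $L^k$ holomorphic. Choose $k$ and a neighborhood $\CJ_0$ of $J_0$
among such structures so that the higher cohomology of $L^k$ vanishes for
all $J\in\CJ_0$. The spaces of holomorphic sections of $L^k$ are then the
fibers of a vector bundle $E\to\CJ_0$ of finite rank. We write $Q$ for the
fiber over $J_0$.

The group $\Ham$ of Hamiltonian diffeomorphisms acts locally on $\CJ_0$.
The action lifts to $E$ once $\Ham$ is replaced by its central extension
$\Cont_0$, the identity component of the group of automorphisms of the unit
circle bundle of $L$ preserving the connection. The Lie algebra of
$\Cont_0$ is $A=C^\infty(M)$ with the Poisson bracket. Thus $f\in A$
generates a local flow $\tilde\phi^t_f$ on $E$, which covers the flow
$\phi^t_f$ of a vector field $\xi_f$ on $\CJ_0$. The Lie derivative of a
section $s$ of $E$ is
$$
D_fs=\frac{d}{dt}\Big|_{t=0}\tilde\phi^{-t}_f\circ s\circ\phi^t_f .
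$$
Both $\xi_f$ and $D_f$ are linear in $f$, and we fix the sign of the Poisson
bracket so that
\begin{equation}\label{eq:action}
[\xi_f,\xi_g]=\xi_{\{f,g\}},\qquad [D_f,D_g]=D_{\{f,g\}} .
\end{equation}

A connection $\nabla$ on $E$ is \emph{natural} if $\Cont_0$ preserves it.
Differentiating this condition along $\tilde\phi^t_f$ gives, for every
vector field $\eta$,
\begin{equation}\label{eq:natural}
[D_f,\nabla_\eta]=\nabla_{[\xi_f,\eta]} .
\end{equation}
The connection is \emph{flat} if its curvature
$F(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$ vanishes, and
\emph{projectively flat} if the values of $F$ are scalar operators.

Let $G$ be the stabilizer of $J_0$ in $\Ham$. We identify its Lie algebra
$\fg$ with the space of functions $h$ with zero mean whose flows fix $J_0$.
The infinitesimal representation of $G$ on $Q$ is
$$
\rho(h)=\frac{d}{dt}\Big|_{t=0}\tilde\phi^{-t}_h\big|_Q,\qquad h\in\fg .
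$$
Adding a constant to $h$ would add a scalar to $\rho(h)$, and $G$ itself
acts only on the projectivization of $Q$. Accordingly, the representation
is \emph{non-trivial} when $\rho(h)$ is not a scalar for some $h\in\fg$.

\begin{theorem}[Ginzburg--Montgomery]\label{thm:main}
If $G$ has positive dimension and its infinitesimal representation on $Q$
is non-trivial, then no natural connection on $E$ is projectively flat. To
exclude natural flat connections, it is enough that $\rho(h)\neq0$ for some
$h\in\fg$.
\end{theorem}

The proof is given in the next section.

\subsection*{Remarks}
\begin{enumerate}
\item
When $L^k$ has no base points, and in particular for all large $k$, the
hypothesis on $\rho$ follows from $\dim G>0$. Indeed, at a critical point
$z$ of $h\in\fg$ the flow of $h$ just rotates the fiber of $L^k$, so
$(\rho(h)s)(z)=ic\,h(z)s(z)$ for $s\in Q$, with a constant $c\ne0$
independent of $z$. If $\rho(h)$ is a scalar, evaluation at a maximum and
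at a minimum of $h$ shows that $h$ is constant, hence zero.

\item
The proof uses $\nabla$ only along the orbit of $J_0$, so the structure of
$\CJ_0$ in the other directions is irrelevant. Neither does it matter how
the fibers of $E$ are defined, as long as they are finite-dimensional. In
particular, the almost complex and $\mathrm{Spin}^c$ versions mentioned in
\cite{GM} are covered. For a disconnected $M$, take the mean value on each
component separately.
\end{enumerate}

\section{The No Go Theorem}
\label{sec:no-go}

Let now $(M,\omega)$ be any connected symplectic manifold of dimension
$2n>0$, possibly non-compact, and let $A=C^\infty_c(M)$. Denote by $A_0$ the
subspace of functions $h$ with $\int_M h\,\omega^n=0$. By Stokes' theorem
it contains all Poisson brackets, so it is an ideal of codimension one.

\begin{theorem}\label{thm:no-go}
Every ideal $I$ of finite codimension in the Lie algebra $A$ contains $A_0$.
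In other words, $A_0$ is the only proper ideal of finite codimension.
\end{theorem}

As explained in \cite{GM}, this was proved for compact $M$ by Avez
\cite{Av}, by means of symplectic Laplacians, and in an algebraic form by
Atkin \cite{At}. A later algebraic argument of Gotay, Grabowski and
Grundling \cite[Section 3]{GGG}, designed for algebras of polynomials,
passes from $I$ to an associative subalgebra, then to a Poisson ideal and to
a maximal associative ideal, and concludes with two lemmas from \cite{Gr}.
Closest to our proof is the method of Shanks and Pursell \cite{SP} and
Omori \cite[Chapter X]{Om}, recommended in \cite{GM}. There an ideal is
compared with the ideals of functions flat at a point, and coordinates are
adapted to a suitable element of it. We avoid both steps by letting finite
codimension produce the required element in coordinates chosen beforehand.

The ingredients have been used before. Lowering the degree by
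differentiation is the usual way to show that a Lie algebra of polynomial
vector fields is simple. Finding polynomials in a subalgebra of finite
codimension is also a known device; see, e.g., \cite[Lemma 65]{CK}. The
second paragraph of the proof is the argument by which Avez, Lichnerowicz
and Diaz-Miranda \cite[\S12]{ALD} showed that $\{A,A\}=A_0$; see also
\cite[Section 3.1]{JV}.

\begin{proof}[Proof of Theorem \ref{thm:no-go}]
Cover $M$ by Darboux charts small enough that their coordinates are
restrictions of functions in $A$. Let $U$ be one of these charts, $y\in A$
any of its coordinates, and $x\in A$ the conjugate one. On $U$ we have
$\{y,\cdot\}=\pm\p/\p x$ and $\{x,\cdot\}=\mp\p/\p y$. Since $A/I$ is
finite-dimensional, $I$ contains a non-trivial linear combination $P(x)$ of
the functions $x,x^2,x^3,\ldots$. Bracketing it $\deg P-1$ times with $y$,
we obtain $u\in I$ which on $U$ equals $ax+b$, for some constants $a\neq0$
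and $b$. Therefore,
\begin{equation}\label{eq:derivative}
\frac{\p f}{\p y}=\mp\frac1a\,\{u,f\}\in I
\qquad\text{for all } f\in C^\infty_c(U).
\end{equation}

Let $h\in A_0$. On a connected oriented manifold, a compactly supported form
of top degree with zero integral has a compactly supported primitive
\cite[Corollary 5.8]{BT}. So $h\,\omega^n=d\beta$, and a partition of unity
splits $\beta$ into finitely many forms $\beta_\alpha$, each with compact
support in one of our charts. In that chart $\omega^n$ is a constant
multiple of the coordinate volume form, and so $d\beta_\alpha/\omega^n$ is
a sum of partial derivatives of compactly supported functions. By
\eqref{eq:derivative}, $h=\sum d\beta_\alpha/\omega^n\in I$.
\end{proof}

Applying the theorem to the kernel of a homomorphism, which need not be
continuous, we get:

\begin{corollary}\label{cor:no-go}
Every homomorphism from $A$ to a finite-dimensional Lie algebra vanishes on
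$A_0$.
\end{corollary}

It remains to extract such a homomorphism from a connection. The operator
$R(f)$ below is, up to sign, the one used in \cite{GM}. The identity
\eqref{eq:curvature} for it is standard in the theory of invariant
connections; cf.\ \cite{Wa} and \cite[Section 7.1]{BGV}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nabla$ be a natural connection on $E$. The operators $D_f$ and
$\nabla_{\xi_f}$ obey the same Leibniz rule, so their difference
$R(f)=D_f-\nabla_{\xi_f}$ is an endomorphism of the bundle $E$. By
\eqref{eq:action} and \eqref{eq:natural},
\begin{equation}\label{eq:curvature}
\begin{split}
[R(f),R(g)]
&=D_{\{f,g\}}-2\nabla_{\xi_{\{f,g\}}}+[\nabla_{\xi_f},\nabla_{\xi_g}]\\
&=R(\{f,g\})+F(\xi_f,\xi_g).
\end{split}
\end{equation}
Restrict $R$ to the fiber $Q$. For $h\in\fg$ we have $\xi_h(J_0)=0$, and
hence $R(h)=\rho(h)$.

If $\nabla$ is projectively flat, then \eqref{eq:curvature} says that $R$
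is a homomorphism from $A$ to $\fgl(Q)$ modulo scalars. Since
$\fg\subset A_0$, Corollary \ref{cor:no-go} shows that every $\rho(h)$ is a
scalar. If $\nabla$ is flat, then $R$ is a homomorphism to $\fgl(Q)$ itself,
and every $\rho(h)$ is zero. Each of these conclusions contradicts the
corresponding hypothesis.
\end{proof}

\begin{remark}
If only the connection induced on the projectivization of $E$ is assumed to
be invariant, then \eqref{eq:natural} and \eqref{eq:curvature} hold modulo
scalars. This is all that the projective case requires.
\end{remark}

\section{Concluding Remarks}

Particular natural connections have been studied since \cite{GM} appeared.
Foth and Uribe \cite{FU} found the semiclassical limit of the curvature of
the $L^2$ connection, and Charles \cite{Ch} treated its analogue with the
metaplectic correction. Andersen and Rasmussen \cite{AR} deduced from
Theorem \ref{thm:main} that their Hitchin connection for coadjoint orbits
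is not projectively flat. Since the proof above involves only finitely many
functions, it also tells where to look for the curvature of any natural
connection.

Namely, fix $h\in\fg$ with $\rho(h)$ not a scalar, and write it as a finite
sum $h=\sum_j\p f_j/\p y_j$, as in the proof of Theorem \ref{thm:no-go}.
Let $x_j$ be the coordinate conjugate to $y_j$, set $N=\dim_{\mathbb C}Q$,
and let $W\subset A$ be the span of the functions
$$
f_j,\qquad y_j,\qquad (\ad y_j)^l(x_j^m),
\qquad\text{where } 0\le l<2N^2,\ \ 1\le m\le 2N^2 .
$$
This space is finite-dimensional and is defined without reference to a
connection. We claim that \emph{for every natural connection there are
$f,g\in W$ such that $F(\xi_f,\xi_g)$ is not a scalar at $J_0$}.

Suppose the contrary, and let $I$ be the subspace of those $f\in A$ for
which $R(f)$ is a scalar on $Q$. Its real codimension is less than $2N^2$,
so for each $j$ the polynomial $P$ can be taken of degree at most $2N^2$.
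By \eqref{eq:curvature}, $\{W,I\cap W\}\subset I$. Every bracket taken in
the derivation of \eqref{eq:derivative} for $f_j$ is of this form. Hence
$h\in I$, which is impossible because $R(h)=\rho(h)$.

\begin{thebibliography}{GGG}

\bibitem[AR]{AR}
J. E. Andersen, K. Rasmussen,
A Hitchin connection for a large class of families of K\"ahler structures,
arXiv:1609.01395.

\bibitem[At]{At}
C. J. Atkin,
A note on the algebra of Poisson brackets,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{96} (1984), 45--60.

\bibitem[Av]{Av}
A. Avez,
Remarques sur les automorphismes infinit\'esimaux des vari\'et\'es
symplectiques compactes,
\emph{Rend. Sem. Mat. Univ. Politec. Torino} \textbf{33} (1974/75), 5--12.

\bibitem[ALD]{ALD}
A. Avez, A. Lichnerowicz, A. Diaz-Miranda,
Sur l'alg\`ebre des automorphismes infinit\'esimaux d'une vari\'et\'e
symplectique,
\emph{J. Differential Geom.} \textbf{9} (1974), 1--40.

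\bibitem[BGV]{BGV}
N. Berline, E. Getzler, M. Vergne,
\emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem[BT]{BT}
R. Bott, L. W. Tu,
\emph{Differential Forms in Algebraic Topology}, Springer, 1982.

\bibitem[CK]{CK}
C. Caruvana, R. R. Kallman,
An application of descriptive set theory to complex analysis,
arXiv:2101.07386.

\bibitem[Ch]{Ch}
L. Charles,
Semi-classical properties of geometric quantization with metaplectic
correction, arXiv:math/0602168.

\bibitem[FU]{FU}
T. Foth, A. Uribe,
Remarks on the naturality of quantization, arXiv:math/0410016.

\bibitem[GM]{GM}
V. L. Ginzburg, R. Montgomery,
Geometric quantization and no go theorems, arXiv:dg-ga/9703010.

\bibitem[GGG]{GGG}
M. J. Gotay, J. Grabowski, H. B. Grundling,
An obstruction to quantizing compact symplectic manifolds,
\emph{Proc. Amer. Math. Soc.} \textbf{128} (2000), 237--243;
arXiv:dg-ga/9706001.

\bibitem[Gr]{Gr}
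J. Grabowski,
Isomorphisms and ideals of the Lie algebras of vector fields,
\emph{Invent. Math.} \textbf{50} (1978), 13--33.

\bibitem[JV]{JV}
B. Janssens, C. Vizman,
Universal central extension of the Lie algebra of Hamiltonian vector fields,
arXiv:1506.00692.

\bibitem[Om]{Om}
H. Omori,
\emph{Infinite Dimensional Lie Transformation Groups},
Lecture Notes in Math. \textbf{427}, Springer, 1974.

\bibitem[SP]{SP}
M. E. Shanks, L. E. Pursell,
The Lie algebra of a smooth manifold,
\emph{Proc. Amer. Math. Soc.} \textbf{5} (1954), 468--472.

\bibitem[Wa]{Wa}
H.-C. Wang,
On invariant connections over a principal fibre bundle,
\emph{Nagoya Math. J.} \textbf{13} (1958), 1--19.

\end{thebibliography}

\end{document}
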